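\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\def\Co{\mathbb{C}}
\def\Na{\mathbb{N}}
\def\E{{\cal E}}
\def\R{{\cal R}}
\def\id{{\rm id}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\seven{\mathbb{S}^7_q}
\def\four{\Sigma^4_q}
\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par\medskip}

\begin{document}
\title{The Instanton on the Quantum 4--Sphere\\ from the Quantum Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Bonechi, Ciccoli and Tarlini on the
quantum Hopf bundle $\seven\to\four$. The two diagonal blocks of $U_q(4)$ act
on the coisotropic subgroup $SU_q(2)$ by right and by left multiplication.
Hence the coaction on $\seven$, which is not multiplicative, becomes an
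ordinary tensor product once some of the factors are read backwards. The
projector of the instanton bundle follows at once, and the generators of
$\four$ are obtained from the fact that the quantum plane has only constant
coinvariants. We also recover the Chern--Connes pairing and the non triviality
of all the Chern classes. The proof uses neither the corepresentation theory of
$U_q(4)$, nor a basis of either sphere, nor the classical case.
\end{abstract}

\section{Introduction}
Several noncommutative 4--spheres are known to carry an instanton projector,
see for instance \cite{CL,DLM,LPR}. The sphere $\four$ found by Bonechi,
Ciccoli and Tarlini in \cite{BCT} is the base of a Hopf bundle whose total
space is the Vaksman--Soibelman sphere $\seven$. Its structure group is a
coisotropic subgroup of $U_q(4)$, that is, a quotient by a coideal which is
only a right ideal. The coaction on $\seven$ is therefore not an algebra map,
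and this makes its coinvariants hard to determine.

The main theorem of \cite{BCT}, stated there as Propositions 4, 6, 7, 8 and 10,
describes this bundle. The structure coalgebra is $SU_q(2)$; the coinvariants
form the $*$--algebra generated by three explicit elements $a,b,R$; the module
associated to the fundamental corepresentation is given by an explicit
projector $G$; and $G$ has pairing $-1$ with the trace coming from a trace
class representation, so that none of its Chern classes vanishes.

In \cite{BCT} the coalgebra is identified by reordering monomials in a basis of
the quantum $4\times4$ matrices. The difficult point is that there are no
coinvariants and no sections besides the expected ones. It is settled by a
dimension count, following a strategy of Nagy. This requires the
corepresentation theory of $U_q(4)$, a lemma on the restriction of tensor
products, a basis obtained from the diamond lemma, and the result for $q=1$.
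The sphere was later recovered through infinitesimal invariance in \cite{BCT2}.
In \cite{BCDT} the bundle was shown to be a coalgebra Galois extension; for
that purpose the action of $U_q(4)$ on $SU_q(2)$ was computed on a monomial
basis.

Our starting point is a closed form of that action: one diagonal block
multiplies on the right and the other on the left. This identifies the
coalgebra (Proposition \ref{subgroup}) and gives a product rule for the
coaction (Lemma \ref{product}). The module of sections is then determined
without knowing the coinvariants (Proposition \ref{projector}). To find these
(Proposition \ref{sphere}) we write words in the generators of $\seven$ as
images of tensors under comodule maps. A coinvariant tensor is a sum of terms
containing the $q$--antisymmetric tensor in two adjacent places. Each such term
gives an entry of $G$ times shorter words, and induction on the length ends the
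proof. The trace and the pairing are treated in Propositions \ref{traceclass}
and \ref{chern}. The Poisson geometry which motivates the construction and the
classification of irreducible representations, also discussed in \cite{BCT},
play no role in these statements and are not reconsidered.

The statements, the explicit formulas for sections, projector and
representation, the computation of the pairing and the use of the Haar
functional all come from \cite{BCT}. The identities which we write as $F^*F=1$
occur in the computations of \cite{BCDT}. Reading the relations off $G^2=G$,
and viewing the entries of $G$ as quantum minors, are devices used in
\cite{LPR} for a different sphere. The action of a quantum group on itself from
both sides is the familiar quantum version of a diagonal subgroup. Lemma
\ref{plane} is a well known piece of the invariant theory of $SL(2)$, going
back classically to \cite{RTW} (see \cite{LZZ} for quantum invariant theory);
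we include its short proof. From the literature we use only the standard facts
on $U_q(4)$, $SU_q(2)$ and $\seven$ recalled at the beginning of Sections 2
and 3.

\section{The Coisotropic Subgroup}
Let $q$ be a non zero real number. We call a square matrix $t$ a
{\it $q$--matrix} if
\begin{equation}\label{qmatrix}
\begin{array}{lll}
t_{ik}t_{jk}=q\,t_{jk}t_{ik}, & t_{ki}t_{kj}=q\,t_{kj}t_{ki} & (i<j),\\[2pt]
t_{il}t_{jk}=t_{jk}t_{il}, & [t_{ik},t_{jl}]=(q-q^{-1})\,t_{jk}t_{il}
& (i<j,\ k<l).
\end{array}
\end{equation}
Its determinant $\sum_\pi(-q)^{\ell(\pi)}t_{\pi(1)1}\cdots t_{\pi(n)n}$
commutes with its entries. A $2\times2$ $q$--matrix $m$ of determinant $1$ has
inverse
\begin{equation}\label{inverse}
m^{-1}=\begin{pmatrix} m_{22}&-q^{-1}m_{12}\\ -q\,m_{21}&m_{11}\end{pmatrix}.
\end{equation}

The Hopf $*$--algebra $U_q(4)$ is generated by a $4\times4$ $q$--matrix $t$ and
the inverse of its determinant $D_q$. Here
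$\Delta(t_{ij})=\sum_kt_{ik}\otimes t_{kj}$, $\epsilon(t_{ij})=\delta_{ij}$,
$S(t)=t^{-1}$ and $t_{ij}^*=S(t_{ji})$, and $D_q$ is group--like. The map
$\tau=*\circ S$ is the antilinear algebra automorphism which transposes $t$ and
fixes $D_q$. The Hopf $*$--algebra $K=SU_q(2)$ is defined in the same way by a
$q$--matrix
$u=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$
of determinant $1$. We need two properties of $K$ (see \cite{KS,W}): the
monomials $\alpha^i\beta^j$ are linearly independent, and there is a linear
functional $h$, the Haar functional, with $h(1)=1$ and
$(\id\otimes h)\Delta(c)=h(c)1$ for all $c\in K$.

Divide $t$ into four $2\times2$ blocks. We call the diagonal blocks
{\it upper} and {\it lower}, and the eight remaining entries {\it outer}.
Following \cite{BCT}, let $\R$ be the right ideal generated by the outer
entries and by
\begin{equation}\label{ideal}
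t_{11}-t_{44},\quad t_{12}+t_{43},\quad t_{21}+t_{34},\quad t_{22}-t_{33},
\quad t_{11}t_{22}-q\,t_{12}t_{21}-1 .
\end{equation}

Let $i<j$ and $k<l$. Then
\begin{equation}\label{corner}
\mbox{$t_{il}$ or $t_{jk}$ is outer, unless $i,j,k,l$ are all $\leq2$ or all
$\geq3$.}
\end{equation}
Indeed, if neither is outer, then $i\leq2$ forces in turn $l,k,j\leq2$, and
$i\geq3$ forces $j,k,l\geq3$. It follows from (\ref{qmatrix}) and
(\ref{corner}) that a matrix with vanishing outer entries is a $q$--matrix
exactly when its diagonal blocks are $q$--matrices and the entries of one
commute with those of the other. Its determinant is then the product of their
determinants.

Now put
$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\tilde u=JuJ^{-1}=\begin{pmatrix}\delta&-\gamma\\-\beta&\alpha\end{pmatrix}.
$$
Replacing $u$ by $\tilde u$ and reversing products permutes the relations of
$K$, so $\tilde u$ is a $q$--matrix of determinant $1$ in the opposite algebra.
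Since left and right multiplications commute, we obtain a right action of
$U_q(4)$ on $K$ by setting
\begin{equation}\label{action}
c\cdot t_{ij}=c\,u_{ij},\qquad c\cdot t_{i+2,j+2}=\tilde u_{ij}\,c
\qquad(i,j=1,2),
\end{equation}
and letting the outer entries act as zero; $D_q$ acts as the identity. Define
the module map $r:U_q(4)\to K$ by $r(x)=1\cdot x$.

\begin{proposition}\label{subgroup}
The map $r$ is a surjective coalgebra map which commutes with $\tau$ and has
kernel $\R$. Thus $\R$ is a $\tau$--invariant coideal and
$U_q(4)/\R\simeq SU_q(2)$ as $\tau$--coalgebras.
\end{proposition}
{\it Proof}. Both $u$ and $\tilde u$ have the matrix coproduct and counit, and
are transposed by $\tau$. Hence the identities
$$
\Delta(c\cdot x)=\Delta(c)\cdot\Delta(x),\qquad
\epsilon(c\cdot x)=\epsilon(c)\epsilon(x),\qquad
\tau(c\cdot x)=\tau(c)\cdot\tau(x)
$$
hold for all $c$ when $x$ is a generator, and so for all $x$. Taking $c=1$ we
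see that $r$ is a map of $\tau$--coalgebras. By (\ref{action}) it is onto and
vanishes on $\R$.

Let $M=U_q(4)/\R$ and write $[x]$ for the class of $x$. An outer entry commutes
with any generator either up to a power of $q$, or up to a multiple of a term
$t_{jk}t_{il}=t_{il}t_{jk}$, which has an outer factor by (\ref{corner}). So
the right ideal generated by the outer entries is two sided. It therefore
annihilates $M$, and the actions of the upper and lower blocks on $M$ commute.

Define $\imath:K\to M$ by sending a word $c$ in the $u_{ij}$ to $[w]$, where
$w$ is the same word in the upper block. This is well defined, because the last
element of (\ref{ideal}) commutes with that block. Clearly $\imath$ intertwines
the actions of the upper and outer entries. For the lower ones, (\ref{ideal})
gives
$$
[w\,t_{i+2,j+2}]=[t_{i+2,j+2}\,w]=\imath(\tilde u_{ij}\,c).
$$
So $\imath$ intertwines all the $t_{ij}$, and hence $D_q^{\pm1}$. Therefore
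$\imath(r(x))=\imath(1)\cdot x=[x]$, which proves $\ker r\subset\R$. \fidi

\section{The Quantum $\four$ and its Instanton Bundle}
The sphere $\seven$ is the $*$--subalgebra of $U_q(4)$ generated by
$z_i=t_{4i}$. It is presented by the relations \cite{VS}
\begin{equation}\label{seven}
\begin{array}{c}
z_iz_j=q\,z_jz_i\quad(i<j),\qquad z_j^*z_i=q\,z_iz_j^*\quad(i\neq j),\\[4pt]
z_k^*z_k=z_kz_k^*+(1-q^2)\sum_{j<k}z_jz_j^*,\qquad \sum_kz_kz_k^*=1 .
\end{array}
\end{equation}
Since $\Delta(z_i)=\sum_jz_j\otimes t_{ji}$, it is a right $K$--comodule under
$\Delta_r=(\id\otimes r)\Delta$. By definition
$\four=\{p\in\seven\,|\,\Delta_r(p)=p\otimes1\}$. As $r$ is a module map,
\begin{equation}\label{modulerule}
\Delta_r(pp')=\Delta_r(p)\cdot\Delta(p'),
\end{equation}
where the first legs are multiplied and the second leg acts by (\ref{action}).
In particular $\Delta_r$ is left $\four$--linear and $\four$ is a subalgebra.

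Let $W=\Co^2$ with the coaction $e_k\mapsto\sum_le_l\otimes u_{lk}$. Tensor
products of comodules are formed as usual, with the product of $K$. The
relations of $K$ show that
$$
\xi=e_1\otimes e_2-q\,e_2\otimes e_1\in W\otimes W
$$
is coinvariant. The sections of the bundle associated to the fundamental
corepresentation form the left $\four$--module
$$
\E=\Big\{s=(s_1,s_2)\in(\seven)^2\ \Big|\
\Delta_r(s_k)=\sum_ls_l\otimes u_{lk}\Big\}.
$$
We regard a row $s$ also as the linear map $e_k\mapsto s_k$, so that $\E$
consists of the comodule maps $W\to\seven$. We write
$\langle s,s'\rangle=s_1{s'_1}^*+s_2{s'_2}^*$. Let $F$ be the $4\times2$ matrix
with rows
$$
f_1=q(z_1,z_2),\quad f_2=q(z_2^*,-qz_1^*),\quad f_3=(z_4,-z_3),\quad
f_4=(qz_3^*,z_4^*).
$$
The following rule takes the place of multiplicativity.

\begin{lemma}\label{product}
If $\phi:V\to\seven$ is a comodule map, then so are the maps $\phi\star f_j$
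defined by
$$
\begin{array}{lll}
V\otimes W\to\seven,\quad& v\otimes w\mapsto\phi(v)f_j(w)\quad&(j=1,2),\\[2pt]
W\otimes V\to\seven,& w\otimes v\mapsto\phi(v)f_j(w)&(j=3,4).
\end{array}
$$
\end{lemma}
{\it Proof}. Recall that $t_{ij}^*=(t^{-1})_{ji}$. So the adjoints of the outer
entries act on $K$ as zero and, by (\ref{inverse}), if $m$ is the upper or the
lower block then $m_{11}^*,m_{12}^*,m_{21}^*,m_{22}^*$ act as
$m_{22},-qm_{21},-q^{-1}m_{12},m_{11}$. In (\ref{modulerule}) we may therefore
replace $\Delta(g_k)$ by $\sum_lg_l\otimes m_{lk}$ in the following cases:
$$
\begin{array}{lll}
g=(z_1,z_2)\ \mbox{ or }\ (z_2^*,-qz_1^*),&&\mbox{$m$ the upper block;}\\[2pt]
g=(z_3,z_4)\ \mbox{ or }\ (z_4^*,-qz_3^*),&&\mbox{$m$ the lower block.}
\end{array}
$$
The first two rows are $q^{-1}f_1$ and $q^{-1}f_2$. For the last two, $gJ$
equals $-f_3$ and $f_4$, and $\tilde uJ=Ju$. Writing
$\Delta_r(p)=p_{(0)}\otimes p_{(1)}$, we get from (\ref{action})
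$$
\Delta_r(pF_{jk})=\left\{\begin{array}{ll}
\sum_lp_{(0)}F_{jl}\otimes p_{(1)}u_{lk}\quad&(j=1,2),\\[3pt]
\sum_lp_{(0)}F_{jl}\otimes u_{lk}\,p_{(1)}&(j=3,4).
\end{array}\right.
$$
For $p=\phi(v)$ this is the statement. \fidi

Taking $V=\Co$ and $\phi(1)=1$ shows that $f_j\in\E$. For $s\in\E$ the
definitions give, with no reordering,
\begin{equation}\label{contraction}
\begin{array}{ll}
(s\star f_1)(\xi)=\langle s,f_2\rangle,\qquad&
(s\star f_2)(\xi)=-q\langle s,f_1\rangle,\\[2pt]
(s\star f_3)(\xi)=\langle s,f_4\rangle,&
(s\star f_4)(\xi)=-q\langle s,f_3\rangle .
\end{array}
\end{equation}
Since $\xi$ is coinvariant, $\langle s,f_j\rangle\in\four$ for all $j$. Let
$$
a=z_1z_4^*-z_2z_3^*,\qquad b=z_1z_3+q^{-1}z_2z_4,\qquad R=z_1z_1^*+z_2z_2^* .
$$

\begin{proposition}\label{projector}
The matrix $G=FF^*=(\langle f_i,f_j\rangle)$ is a projector in $M_4(\four)$,
given by
\begin{equation}\label{G}
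G=\begin{pmatrix}
q^2R&0&qa&q^2b\\ 0&q^2R&qb^*&-q^3a^*\\ qa^*&qb&1-R&0\\
q^2b^*&-q^3a&0&1-q^4R\end{pmatrix}.
\end{equation}
The sections $f_1,\ldots,f_4$ generate $\E$, and $\E\simeq(\four)^4G$ as left
$\four$--modules.
\end{proposition}
{\it Proof}. Put $x_k=z_kz_k^*$. The second line of (\ref{seven}) gives
$$
\begin{array}{ll}
z_1^*z_1=x_1,&z_2^*z_2=R-q^2x_1,\\[2pt]
z_3^*z_3=x_3+(1-q^2)R,\qquad& z_4^*z_4=1-q^2(R+x_3).
\end{array}
$$
These yield the diagonal of (\ref{G}), and the first line of (\ref{seven})
yields the other entries. Moreover $F^*F=1$, because
\begin{eqnarray*}
(F^*F)_{11}&=&q^2(x_1+x_2+x_3)+z_4^*z_4\ =\ 1,\\
(F^*F)_{22}&=&q^2z_2^*z_2+q^4x_1+z_3^*z_3+x_4\ =\ 1,\\
(F^*F)_{12}&=&q^2(z_1^*z_2-qz_2z_1^*)-(z_4^*z_3-qz_3z_4^*)\ =\ 0 .
\end{eqnarray*}
Hence $G^2=G$. We have seen that $sF^*\in(\four)^4$ for every $s\in\E$. So
$s\mapsto sF^*$ and $y\mapsto yF=\sum_jy_jf_j$ are mutually inverse module maps
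between $\E$ and $(\four)^4G$. \fidi

In particular $a,a^*,b,b^*,R$ are coinvariant. The next Proposition, proved in
the Appendix, says that they account for all the coinvariants.

\begin{proposition}\label{sphere}
The elements $a,a^*,b,b^*,R$ generate the algebra $\four$, and
\begin{equation}\label{relations}
\begin{array}{c}
Ra=q^{-2}aR,\qquad Rb=q^2bR,\qquad ab=q^3ba,\qquad ab^*=q^{-1}b^*a,\\[3pt]
aa^*+q^2bb^*=R(1-q^2R),\\[3pt]
aa^*=q^2a^*a+(1-q^2)R^2,\qquad b^*b=q^4bb^*+(1-q^2)R .
\end{array}
\end{equation}
\end{proposition}

\section{A Trace Class Representation of $\four$}
In this section and the next, $0<q<1$. On $\ell^2(\Na)^{\otimes2}$ set
$\sigma(z_1)=0$ and
\begin{eqnarray*}
\sigma(z_2)|n_1,n_2\rangle&=&q^{n_1+n_2}|n_1,n_2\rangle,\\
\sigma(z_3)|n_1,n_2\rangle&=&-q^{n_2}(1-q^{2n_1+2})^{1/2}|n_1+1,n_2\rangle,\\
\sigma(z_4)|n_1,n_2\rangle&=&(1-q^{2n_2+2})^{1/2}|n_1,n_2+1\rangle .
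\end{eqnarray*}
The first line of (\ref{seven}) holds because the shifts $q$--commute with the
corresponding diagonal operators $X=q^{n_1}$ and $Y=q^{n_2}$. The second
follows from
\begin{equation}\label{diagonal}
\begin{array}{lll}
z_2z_2^*\mapsto X^2Y^2,\quad& z_3z_3^*\mapsto Y^2(1-X^2),&
z_4z_4^*\mapsto1-Y^2,\\[2pt]
z_2^*z_2\mapsto X^2Y^2,& z_3^*z_3\mapsto Y^2(1-q^2X^2),\quad&
z_4^*z_4\mapsto1-q^2Y^2 .
\end{array}
\end{equation}
So $\sigma$ is a bounded $*$--representation of $\seven$. Its restriction to
$\four$,
$$
\sigma(R)=\sigma(z_2)^2,\qquad\sigma(a)=-\sigma(z_2)\sigma(z_3)^*,\qquad
\sigma(b)=q^{-1}\sigma(z_2)\sigma(z_4),
$$
is the infinite dimensional representation of \cite{BCT}. The counit $\epsilon$
restricts to a one dimensional representation, which vanishes on $a,b,R$.

\begin{proposition}\label{traceclass}
For every $x\in\four$ the operator $\sigma(x)-\epsilon(x)1$ is of trace class,
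and $\tr_\sigma(x)=\tr(\sigma(x)-\epsilon(x)1)$ is a trace on $\four$.
\end{proposition}
{\it Proof}. The positive operator $\sigma(z_2)$ has trace $(1-q)^{-2}$, so
$\sigma(R)$, $\sigma(a)$, $\sigma(b)$ and their adjoints are of trace class. By
Proposition \ref{sphere}, $x-\epsilon(x)1$ is a combination of non empty words
in these generators, and the first claim follows. Subtracting scalars from $x$
and $y$ does not change $[x,y]$. Hence $\tr_\sigma([x,y])$ is the trace of a
commutator of trace class operators, which is zero. \fidi

Thus $\sigma\oplus\epsilon$ defines the Fredholm module of \cite{BCT}, with
character $\tr_\sigma$. We have $\tr_\sigma(1)=0$ and
$\tr_\sigma(R)=(1-q^2)^{-2}$.

\section{The Chern--Connes Pairing}
We use the notation of \cite{L}. On $(\four)^{\otimes n+1}$ the Hochschild
boundary is $\partial=\sum_{i=0}^n(-1)^id_i$, where the $d_i$ multiply two
cyclically adjacent factors. Cyclic homology $H^\lambda_*$ is the homology of
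the quotient in which a tensor is identified with $(-1)^n$ times its cyclic
shift. With the normalization of \cite{BCT}, the Chern class
$ch_n^\lambda(G)\in H^\lambda_{2n}$ is represented by
$$
(-1)^n\sum G_{i_0i_1}\otimes G_{i_1i_2}\otimes\cdots\otimes G_{i_{2n}i_0}.
$$

\begin{proposition}\label{chern}
We have $\langle\tr_\sigma,G\rangle=-1$, and $ch^\lambda_n(G)\neq0$ for every
$n\geq0$. For $n\geq1$ no Hochschild cycle represents $ch^\lambda_n(G)$.
\end{proposition}
{\it Proof}. By (\ref{G}), $\Tr\,G=2-(1-q^2)^2R$, so
$\langle\tr_\sigma,G\rangle=\tr_\sigma(\Tr\,G)=-1$.

Let $\varphi_n(a_0\otimes\cdots\otimes a_n)=\tr_\sigma(a_0\cdots a_n)$. Since
$\tr_\sigma$ is a trace, $\varphi_n$ is invariant under the cyclic shift and
$\varphi_{n-1}d_i=\varphi_n$ for all $i$. Hence $\varphi_{2n}\partial=0$ and
$\varphi_{2n}$ is defined on $H^\lambda_{2n}$. Its value on $ch_n^\lambda(G)$
is $(-1)^n\tr_\sigma(\Tr\,G^{2n+1})=(-1)^{n+1}$. For $n\geq1$ we also have
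$\varphi_{2n}=\varphi_{2n-1}\partial$, which vanishes on Hochschild cycles.
\fidi

\section*{Appendix. Proof of Proposition \ref{sphere}}
Here $q$ is again any non zero real number. Let $B\subset\four$ be the unital
algebra generated by $a,a^*,b,b^*,R$. Let $P_N\subset\seven$ be the span of the
words of length $N$ in the $z_k,z_k^*$, with $P_0=\Co$ and $P_{-1}=0$. Finally
let
$$
I_N=\sum_{k=0}^{N-2}W^{\otimes k}\otimes\xi\otimes W^{\otimes N-2-k},
\qquad I_1=0,
$$
so that $W^{\otimes N}/I_N$ is the part of degree $N$ of the quantum plane
$e_1e_2=q\,e_2e_1$.

\begin{lemma}\label{plane}
For $N\geq1$ every coinvariant $x\in W^{\otimes N}$ lies in $I_N$.
\end{lemma}
{\it Proof}. Let $\mu$ be the algebra map from the tensor algebra of $W$ to $K$
with $\mu(e_1)=\alpha$ and $\mu(e_2)=\beta$. It is the coaction followed by
evaluation of the first leg at $e_1=1$, $e_2=0$, so $\mu(x)$ is a scalar. Write
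$x\equiv\sum_{i+j=N}c_{ij}\,e_1^{\otimes i}\otimes e_2^{\otimes j}$ modulo
$I_N$. Since $\mu(\xi)=0$ we have $\mu(x)=\sum_{i+j=N}c_{ij}\alpha^i\beta^j$.
By linear independence all the $c_{ij}$ vanish. \fidi

For $j_1,\ldots,j_n\in\{3,4\}$ and $i_1,\ldots,i_m\in\{1,2\}$, with $n+m=N$,
define $\Phi:W^{\otimes N}\to\seven$ by
\begin{multline}\label{Phi}
\Phi(w_n\otimes\cdots\otimes w_1\otimes v_1\otimes\cdots\otimes v_m)\\
=f_{j_1}(w_1)\cdots f_{j_n}(w_n)\,f_{i_1}(v_1)\cdots f_{i_m}(v_m).
\end{multline}
Note the reversed order of the $w$'s. Repeated use of Lemma \ref{product} shows
that $\Phi$ is a comodule map.

\begin{lemma}\label{shorten}
For $N\geq1$ the images of the maps {\rm(\ref{Phi})} span $P_N$, and each of
these maps satisfies $\Phi(I_N)\subset BP_{N-2}$.
\end{lemma}
{\it Proof}. By (\ref{seven}), for $i=1,2$ and all $v,w\in W$,
\begin{equation}\label{swap}
f_i(v)f_3(w)=q\,f_3(w)f_i(v),\qquad f_i(v)f_4(w)=q^{-1}f_4(w)f_i(v).
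\end{equation}
The eight entries of $F$ are non zero multiples of the eight generators, so the
first claim follows. Again by (\ref{seven}), $R=R^*$ commutes with $z_1,z_2$
and $Rz_k=q^2z_kR$ for $k=3,4$. Thus $R$ commutes with every word up to a power
of $q$.

Let $\xi$ occupy two adjacent places in (\ref{Phi}). If both are $v$ places, or
both are $w$ places, the two corresponding factors are adjacent. By
(\ref{contraction}) they combine into a multiple of an entry of a diagonal
$2\times2$ block of $G$. This lies in $\Co1+\Co R$, and $R$ can be moved to the
far left.

Otherwise $\xi$ occupies the places $w_1\otimes v_1$. By (\ref{swap}) we can
move $f_{i_1}(v_1)$ to the immediate right of $f_{j_1}(w_1)$, at the cost of a
scalar which does not depend on the vectors. The product then begins with
$(f_{j_1}\star f_{i_1})(\xi)$, a multiple of an entry of $G$ by
(\ref{contraction}). In each case the result lies in $BP_{N-2}$. \fidi

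\noindent
{\it Proof of Proposition \ref{sphere}}. On any right $K$--comodule,
$\Pi(v)=v_{(0)}h(v_{(1)})$ is a projection onto the coinvariants, and it
commutes with comodule maps. On $\seven$ it is left $B$--linear, because
$\Delta_r$ is. For $N\geq1$ and $x\in W^{\otimes N}$ the two Lemmas give
$$
\Pi\Phi(x)=\Phi(\Pi x)\in\Phi(I_N)\subset BP_{N-2}.
$$
So $\Pi(P_N)\subset BP_{N-2}$, and applying $\Pi$ once more we get
$\Pi(P_N)\subset B\,\Pi(P_{N-2})$. By induction $\Pi(P_N)\subset B$ for all
$N$. Hence $\four=\Pi(\seven)=B$.

The first line of (\ref{relations}) is given by the entries $(1,3)$, $(1,4)$,
$(1,2)$, $(4,3)$ of the identity $G^2=G$. The entries $(1,1)$, $(2,2)$, $(3,3)$
read
$$
aa^*+q^2bb^*=R(1-q^2R),\qquad b^*b+q^4a^*a=R(1-q^2R),
$$
$$
q^2(a^*a+bb^*)=R(1-R).
$$
The first of these is the second line of (\ref{relations}). Subtracting the
third from the first, and $q^2$ times the third from the second, gives the last
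line. \fidi

The proof of the theorem is now complete. The argument of \cite{BCT} also
produces a basis of $\four$. We have not needed it, but it is easily recovered.

\begin{remark}{\rm
The monomials $a^{*i}a^{i'}R^jb^{*k}b^{k'}$ with $kk'=0$ form a basis of
$\four$, and (\ref{relations}) together with $R=R^*$ presents it as a
$*$--algebra.

Indeed, give $R$ degree $1$, $a$ and $a^*$ degree $2$, $b$ and $b^*$ degree
$3$. Modulo lower degrees, (\ref{relations}) and the adjoint relations say that
the generators commute up to powers of $q$ and that $bb^*=0$. So the monomials
span the $*$--algebra with this presentation, and it remains to see that they
are independent in $\seven$.

Take the skew Laurent polynomial algebra in $X,Y,U^{\pm1},V^{\pm1}$ with
$XU=qUX$, $YV=qVY$ and the other pairs of variables commuting. The assignment
$$
\begin{array}{lll}
z_1,z_1^*\mapsto0,&z_3\mapsto YU,&z_4\mapsto V,\\[2pt]
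z_2,z_2^*\mapsto XY,\quad&z_3^*\mapsto YU^{-1}(1-X^2),\quad&
z_4^*\mapsto V^{-1}(1-Y^2)
\end{array}
$$
respects the first line of (\ref{seven}) and its adjoint, and satisfies
(\ref{diagonal}), so it defines an algebra map. In the image of our monomial,
the term of lowest degree in $X,Y$ is a non zero multiple of
$$
X^{d}\,Y^{d+i+i'}\,U^{i-i'}\,V^{k'-k},\qquad d=i+i'+2j+k+k'.
$$
When $kk'=0$ these exponents determine $i,i',j,k,k'$, which proves
independence.}
\end{remark}

\end{document}
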